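\documentclass[aps,amsmath,amssymb,onecolumn]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\qed}{\hfill$\square$}

\begin{document}
\title{The tails of the ground state of a directed polymer with heavy-tailed disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the tails of the ground state of a $1+1$ dimensional directed polymer pinned by Poissonian sites whose depths have tail index $\mu$. For $2<\mu<7/2$ we prove that the energy and the end point, rescaled with the Flory exponents, have power-law tails of index $\mu-1/2$ and $2\mu-1$. The prefactors are explicit and the asymptotics are uniform in the length. The remaining tail, that of unfavourable samples, was reported to decay as $e^{-s^3}$, like the Tracy--Widom law. We show that its exponent is $(2\mu-1)/(\mu-2)$, with matching upper and lower bounds. For $7/2\le\mu<5$ the same exponent follows from Flory scaling alone. Flory scaling and a cubic tail are therefore incompatible throughout $2<\mu<5$.
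\end{abstract}
\maketitle

\section{Introduction}

A directed polymer balances its elastic energy against a random pinning potential \cite{HZ}. In $1+1$ dimensions and for light-tailed disorder, the energy is expected to fluctuate as $t^{1/3}$ and the end point as $t^{2/3}$, with Tracy--Widom statistics. These predictions are theorems for solvable models \cite{Joh}. When the depth of the sites has a tail of index $2<\mu<5$, a Flory argument \cite{Zhang,Krug,BBP} predicts instead the exponents
\begin{equation}
\theta=\frac{3}{2\mu-1},\qquad \zeta=\frac{1+\mu}{2\mu-1}.
\end{equation}

Gueudr\'e, Bouchaud, Le Doussal and Rosso \cite{GBLR} tested these exponents numerically on the square lattice, and proposed a description of the new limit laws. Guided by a one-particle model \cite{GL}, they conjectured a tail of index $\mu-1/2$ for very low energies, and an end point density decaying as $|z|^{-2\mu}$. For very high energies they reported a decay $e^{-\mathrm{const}\cdot s^3}$, which suggested a mixture of the Fr\'echet and Tracy--Widom laws.

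The published rigorous work that we know of concerns other regimes. Scaling limits are known for $\mu<2$ \cite{HM,AL,BT} and at vanishing inverse temperature \cite{DZ}. The growth of the energy at $\mu=2$ is determined in \cite{GGN,BSV}.

Here we settle the three tails at zero temperature for $2<\mu<7/2$, a range that contains the case $\mu=3$ analysed in \cite{GBLR}. The two power laws are confirmed and their prefactors are computed. The cubic law is disproved. The Flory exponents follow as a corollary. We work in the continuum, with the elastic energy on which the Flory argument is based, because the tilt symmetry is then exact. Our theorems do not cover the lattice.

Several ideas come from earlier work. The model is that of the Poisson-forced Burgers equation \cite{BCK}. Counting chains of deep sites by their elastic cost is close to the entropy-controlled percolation of \cite{BT}. Block bounds on the mean go back to \cite{Alex}, and the comparison of boxes with points by stepping back appears in \cite{BSS}. An induction on exponential moments is used for bounded disorder in \cite{AB}. Scaling arguments relating tail exponents to $\theta$ are given in \cite{MG}. Our treatment of high energies adapts the parallel corridors and the correlation inequality of Ganguly and Hegde \cite{GH}, who assume KPZ scaling with stretched exponential tails.

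\section{The model}

The sites $\sigma=(\tau,x,w)$ form a Poisson process on $(0,\infty)\times\mathbb R\times(0,\infty)$ with intensity $d\tau\,dx\,\nu(dw)$. Here $w$ is the depth, and $\nu$ is a finite measure with
\begin{equation}
\nu((w,\infty))\sim w^{-\mu}\qquad(w\to\infty).
\end{equation}
Any other prefactor is removed by rescaling $x$ and $\tau$. A path $\gamma\in H^1$ has energy $-\A(\gamma)$, where the \emph{gain} is
\[
\A(\gamma)=\sum_{\sigma\text{ on }\gamma}w-\frac12\int\dot\gamma^2 .
\]
Let $T(s,x;t,y)$ be the supremum of the gain from $(s,x)$ to $(t,y)$, counting sites with $s<\tau<t$. Put
\[
T_t=T(0,0;t,0),\qquad L_t=\sup_yT(0,0;t,y).
\]
Then $0\le T_t\le L_t$. The ground state energy with a free end is $E(t)=-L_t$, and $x(t)$ is the end point of an optimal path. By superadditivity,
\[
g=\lim_{t\to\infty}\E T_t/t=\sup_t\E T_t/t .
\]

The Flory argument equates the elastic energy $x^2/t$ with the largest depth $(xt)^{1/\mu}$ in the available area. In terms of exponents,
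\begin{equation}
2\zeta-1=\theta,\qquad \mu\theta=1+\zeta,\qquad (\mu-\tfrac12)\theta=\tfrac32 .
\end{equation}
We study the rescaled variables
\[
s_t=\frac{E(t)+gt}{t^\theta},\qquad z_t=\frac{x(t)}{t^\zeta}.
\]

\begin{theorem}\label{main}
Let $2<\mu<7/2$. Then $g<\infty$ and, uniformly in $t\ge1$,
\begin{align}
\Pp(s_t<-s)&\sim A\,s^{1/2-\mu}\quad(s\to\infty),&A&=\frac{2\sqrt{2\pi}}{3}\,\frac{\Gamma(\mu-1/2)}{\Gamma(\mu)},\label{low}\\
\Pp(|z_t|>z)&\sim B\,z^{1-2\mu}\quad(z\to\infty),&B&=\frac{2^{\mu+1}}{(\mu+1)(2\mu-1)}.\label{end}
\end{align}
Moreover, there are constants $c,C,s_0>0$ such that, for $t\ge1$ and $s_0\le s\le ct^{1-\theta}$,
\begin{equation}\label{high}
e^{-Cs^{\alpha}}\le\Pp(s_t>s)\le e^{-cs^{\alpha}},\qquad \alpha=\frac{2}{1-\theta}=\frac{2\mu-1}{\mu-2}.
\end{equation}
The upper bound holds for all $s\ge s_0$.
\end{theorem}

Consequently $\E|E(t)-\E E(t)|\asymp t^\theta$ and $\E x(t)^2\asymp t^{2\zeta}$. The pair $(s_t,z_t)$ is tight, and each of its limit laws has the three tails above.

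The proof of (\ref{high}) uses only a weak form of Flory scaling: $g<\infty$ and, for some $p>1$ and all $t\ge1$,
\begin{equation}
\E(gt-T_t)_+\le Ct^\theta,\qquad \E(L_t-gt)_+^p\le Ct^{p\theta}.\tag{F}
\end{equation}

\begin{theorem}\label{cond}
For every $2<\mu<5$, condition (F) implies (\ref{high}).
\end{theorem}

We have $\alpha>3$ precisely when $\mu<5$. In particular, the tail at $\mu=3$ has exponent $5$.

\medskip
\emph{Symmetry.} For deterministic $\phi\in H^1$, the map $x\mapsto x-\phi(\tau)$ preserves the law of the sites. Expanding the elastic energy gives, for $\phi(0)=0$ and paths from the origin,
\begin{equation}\label{sts}
T(s,x;s+u,y)\overset{d}{=}T_u-\frac{(y-x)^2}{2u},\qquad
\sup_\gamma\Big[\A(\gamma)+\int_0^t\dot\gamma\dot\phi\Big]\overset{d}{=}L_t+\frac12\int_0^t\dot\phi^2 .
\end{equation}

Cut space into cells $J_i=[(i-\frac12)W,(i+\frac12)W]$, and let $T^\square=\sup_{x,y\in J_0}T(0,x;u,y)$. A shear of slope $iW/u$ gives
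\begin{equation}\label{cell}
\sup_{x\in J_0,\,y\in J_i}T(0,x;u,y)\le T_i^\square-(i^2-2|i|)\frac{W^2}{2u},
\end{equation}
where $T^\square_i$ has the law of $T^\square$.

We can also step back. Place the box between the times $r$ and $r+u$, and join its optimal end points to $(0,0)$ and $(u+2r,0)$. Then
\begin{equation}\label{step}
T_{u+2r}\ge T^\square+T_r'+T_r''-\frac{W^2}{4r},
\end{equation}
where $T'_r,T''_r$ are copies of $T_r$, independent of each other and of $T^\square$. These relations hold for any $\nu$.

\medskip
\emph{Standard tools.} We use the following facts.
\begin{itemize}
\item Mecke's formula \cite{LP}: the expected sum, over tuples of distinct sites, of a nonnegative function of the tuple and of the remaining sites is its integral against the intensity, the remaining sites being again Poisson.
\item Harris's inequality \cite{LP}: events that are preserved by deleting sites are positively correlated.
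\item Wu's inequality \cite{Wu}, rewritten by Mecke's formula: if deleting the site $\sigma$ lowers $F$ by $d_\sigma$, then
$\E[Fe^F]-\E e^F\log\E e^F\le\E[e^F\sum_\sigma(e^{-d_\sigma}-1+d_\sigma)]$.
\item The norm $\|X\|_\psi=\inf\{a:\E e^{X^2/a^2}\le2\}$ satisfies $\|X-\E X\|_\psi\le C\|X\|_\psi$. For independent centred variables, $\|\sum X_i\|_\psi^2\le C\sum\|X_i\|_\psi^2$ \cite{Ver}.
\end{itemize}
The constants $c,C$ may change from line to line. They depend on $\nu$ and on the constants in (F), but never on $t$.

\section{Fluctuations of the total energy}

\subsection{The scaling exponents}

In this subsection and the next, $2<\mu<7/2$, that is, $1/2<\theta<1$. Let $T^n$ denote the gain when only sites with $w\le2^n$ are kept. For $t\ge1$, choose $n=n(t)$ such that $m=2^n$ satisfies $m\le t^\theta<2m$. We call a site \emph{deep} if $w>m$.

The first lemma says that all the other sites together produce fluctuations of order at most $t^\theta$. It is derived in Appendix \ref{appA}.

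\begin{lemma}\label{shallow}
We have $g<\infty$. There is $c_0>0$ such that, for $t\ge1$, $n=n(t)$ and $\lambda=c_0/m$,
\[
\E e^{\lambda(T^n_s-gs)}\le C\quad(s\le2t),\qquad \E(gs-T^n_s)_+\le Ct^\theta\quad(s\le t).
\]
\end{lemma}

The second lemma, derived in Appendix \ref{appB}, says that a large gain is due to a single site.

\begin{lemma}\label{one}
For $\eta\in(0,1)$ and $t\ge1$ there is a random variable $R\ge0$ with $\Pp(R>st^\theta)\le C_\eta s^{1-2\mu}$ for $s\ge1$, such that every path from the origin satisfies
\begin{equation}\label{up}
\A(\gamma)\le gt+R+w_*-(1-\eta)\left[\frac{x_*^2}{2\tau_*}+\frac{(\gamma(t)-x_*)^2}{2(t-\tau_*)}\right].
\end{equation}
Here $(\tau_*,x_*,w_*)$ is the deepest site of $\gamma$. If $\gamma$ has no deep site, we set $\tau_*$, $x_*$, $w_*$ and $x_*^2/\tau_*$ to zero.
\end{lemma}

Conversely, for any deep site $\sigma=(\tau,x,w)$ with $\tau<t$, the polymer can go to $(\tau,x)$ and then to $(t,x)$. By (\ref{sts}) and Lemma \ref{shallow},
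\begin{equation}\label{down}
L_t\ge gt+w-\frac{x^2}{2\tau}-\Delta(\tau,x),\qquad \E\Delta(\tau,x)\le Ct^\theta,
\end{equation}
where the field $\Delta\ge0$ is independent of the deep sites.

\subsection{Anomalously low energies}

We prove (\ref{low}). Let $y=st^\theta$. For fixed $a>0$, the expected number of sites with $\tau<t$ and $w>a(y+x^2/2\tau)$ is asymptotic to
\[
a^{-\mu}\int_0^td\tau\int dx\,\Big(y+\frac{x^2}{2\tau}\Big)^{-\mu}
=a^{-\mu}y^{1/2-\mu}\int_0^t\sqrt{2\tau}\,d\tau\int\frac{dv}{(1+v^2)^\mu}=a^{-\mu}As^{1/2-\mu}.
\]
This is uniform in $t\ge1$, because $y\ge s\to\infty$.

If $L_t>gt+y$, then by (\ref{up}) either $R>\eta y$ or there is such a site with $a=1-\eta$. The first event has probability $O(s^{1-2\mu})$, which is negligible.

Conversely, suppose that there is such a site with $a=1+\eta$. It is deep, so by (\ref{down}) we have $L_t>gt+y$ with conditional probability at least $1-C/(\eta s)$. Letting $s\to\infty$ and then $\eta\to0$ proves (\ref{low}). \qed

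Together with Lemma \ref{shallow}, this establishes (F) for $2<\mu<7/2$, with any $p\in(1,\mu-1/2)$. Hence (\ref{high}) in Theorem \ref{main} follows from Theorem \ref{cond}, to which we now turn.

\subsection{Anomalously high energies}

In this subsection $2<\mu<5$ and (F) is assumed. The exponent $\alpha$ has a simple origin. If each piece of length $t/k$ loses one Flory unit, the total loss is $k^{1-\theta}t^\theta$. With this much energy at stake, the polymer can afford to explore $k$ parallel corridors. So $k^2$ boxes must be unfavourable at once, and $k^2=s^{\alpha}$ when $s=k^{1-\theta}$.

We need two lemmas, derived in Appendix \ref{appC}.

\begin{lemma}\label{conf}
There is $C_0$ such that, for $t\ge1$ and $y\ge t^\theta$, the following holds with probability at least $1-C(t^\theta/y)^p$. Every path from the origin with $\A(\gamma)\ge gt-y$ satisfies $\sup|\gamma|\le C_0\sqrt{ty}$.
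\end{lemma}

\begin{lemma}\label{strip}
Let $S_t$ be the best gain from $(0,0)$ to $(t,0)$ among paths with $\sup|\gamma|\le Kt^\zeta$, and let $Y_t=(gt-S_t)_+$. For a suitable constant $K$, we have $\|Y_t\|_\psi\le Ct^\theta$ for all $t\ge1$.
\end{lemma}

\emph{Upper bound in (\ref{high}).} Take an integer $1\le k\le t$, and put $\ell=t/k$ and $h=K\ell^\zeta$. For $j=1,\dots,k$, the $j$th corridor has half-width $h$ around the polygon with vertices
\[
\big(i\ell,\ jh\,(i/k)^{3/4}\big),\qquad i=0,\dots,k .
\]
Its $i$th link, for $0\le i<k$, moves by at most $hk^{1/4}(i+1)^{-1/4}$. The elastic energy of the polygon is therefore at most $K^2k\ell^\theta$.

Optimize the path inside each link, shear the link to the horizontal, and average over the corridors. This gives
\[
L_t\ge gt-K^2k\ell^\theta-\frac1k\sum_{i,j}Y_{i,j},
\]
where each $Y_{i,j}$ is a copy of $Y_\ell$. Different values of $i$ involve independent time slabs.

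Set $q_0=k$ and $q_i=\min(k,\lceil3(k/i)^{3/4}\rceil)$. In slab $i$, corridors whose labels are congruent modulo $q_i$ are disjoint, so the corresponding variables are independent. Each of the $q_i$ classes has at most $2k/q_i$ elements. Hence
\[
\Big\|\frac1k\sum_j(Y_{i,j}-\E Y_{i,j})\Big\|_\psi\le C\ell^\theta\sqrt{q_i/k}.
\]
Since $\sum_iq_i\le17k$, the centred sum over all slabs has norm at most $C\ell^\theta$. The mean of $k^{-1}\sum_{i,j} Y_{i,j}$ is at most $Ck\ell^\theta$. Thus, for some $C_1\ge g$,
\[
\Pp\big(L_t\le gt-C_1k^{1-\theta}t^\theta\big)\le2e^{-ck^2}.
\]
Given a large $s$, take $k=\lfloor(s/C_1)^{1/(1-\theta)}\rfloor$. If $k\le t$, this is the claim. If $k>t$, then $st^\theta>gt$, and $\Pp(s_t>s)=0$ because $L_t\ge0$. \qed

\medskip
\emph{Lower bound in (\ref{high}).} Put $b(\ell)=\E(g\ell-T_\ell)_+$. By (F), and since $b(\ell)\le g\ell$, we have $b(\ell)\le C\ell^\theta$ for all $\ell>0$. Since $\E T_\ell\le g\ell$, we also have $\E(T_\ell-g\ell)_+\le b(\ell)$.

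\emph{Step 1: $b(\ell)\ge c\ell^\theta$ for $\ell\ge1$.} Consider the region
\[
\ell/3\le\tau\le2\ell/3,\qquad|x|\le\ell^\zeta,\qquad w>M\ell^\theta .
\]
Its intensity is $I\asymp M^{-\mu}$. For a given point of the region, the two legs joining it to $(0,0)$ and $(\ell,0)$ have total gain at least $g\ell-M\ell^\theta/2$, except with probability $C/M$.

By Mecke's formula, with probability at least $I(e^{-I}-C/M)$ the region contains exactly one site and its legs are good. In that case $T_\ell\ge g\ell+M\ell^\theta/2$. Fixing a large $M$ gives $\E(T_\ell-g\ell)_+\ge c\ell^\theta$.

\emph{Step 2: one unfavourable box.} Write $b=b(\ell)$. By Step 1 we can fix $\eta\le1/4$ such that $b(\eta\ell)\le b/16$ for all $\ell\ge1$. Put
\[
r=\eta\ell,\qquad u=\ell-2r,\qquad W=\sqrt{rb/2},\qquad D=gu-T^\square ,
\]
and suppose that $u\ge1$. By (\ref{step}), $g\ell-T_\ell\le D+Z$, where $Z\ge0$ and $\E Z\le2b(r)+b/8\le b/4$. Hence
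\[
\E D_+\ge3b/4,\qquad\E(-D)_+\le5b/4 .
\]
Moreover $D_+\le Y_u$, so $\E D_+^2\le Cb^2$ by Lemma \ref{strip}. The Cauchy--Schwarz inequality now gives $\Pp(D\ge b/2)\ge c$.

Let $F_i$ be the event that every crossing from $J_0$ to $J_i$ in time $u$ gains at most $gu-b/4$. Note that $\eta b/4\le W^2/2u\le b/8$. By (\ref{cell}), $\Pp(F_i)\ge c$ for every $i$. By (\ref{cell}) and Markov's inequality, $\Pp(F_i)\ge1-C/i^2$ for large $|i|$. Harris's inequality gives $\Pp(\bigcap_iF_i)\ge c_1>0$.

\emph{Step 3: $k^2$ unfavourable boxes.} Take $u=t/k$ with $k\le t$, and let $y=kb/4\asymp k^{1-\theta}t^\theta$. For large $k$, the event of Lemma \ref{conf} has probability at least $1/2$, and it is preserved by deleting sites.

The strip $|x|\le C_0\sqrt{ty}$ meets at most $Ck$ cells. Impose the translate of $\bigcap_iF_i$ for each of these cells, in each of the $k$ time slabs. By Harris's inequality, all these events and that of Lemma \ref{conf} hold together with probability at least $\frac12c_1^{Ck^2}$.

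When they do, a path with gain above $gt-y$ would stay in the strip. It would then gain at most $k(gu-b/4)=gt-y$, which is a contradiction. Thus
\[
\Pp(L_t\le gt-y)\ge e^{-Ck^2}.
\]
For $s_0\le s\le ct^{1-\theta}$ we can choose $k\asymp s^{1/(1-\theta)}$ with $k\le t$ and $y>st^\theta$. This completes the proof of Theorem \ref{cond}. \qed

\section{Distribution of the end point}

We return to $2<\mu<7/2$ and prove (\ref{end}). Put $d=zt^\zeta$ and $y=d^2/t=z^2t^\theta$. Use the coordinates $v=\tau/t$ and $\xi=x/d$, and note that $td\,y^{-\mu}=z^{1-2\mu}$.

Fix a small $\eta>0$. By Lemma \ref{one} and the upper bound in (\ref{high}), outside an event of probability $o(z^{1-2\mu})$ we have
\begin{equation}\label{good}
R\le\eta y,\qquad L_t\ge gt-\eta y .
\end{equation}
Suppose also that the optimal path has a deep site, and that its deepest site satisfies $\Delta(\tau_*,x_*)\le\eta y$. Comparing (\ref{up}) with (\ref{down}) then gives
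\begin{equation}\label{close}
(1-\eta)\Big(\frac{x(t)}{d}-\xi_*\Big)^2\le\eta\Big(\frac{\xi_*^2}{v_*}+4\Big).
\end{equation}
In words, the polymer ends close to its deepest site.

\emph{Upper bound.} Define
\[
Q(v,\xi)=\frac{\xi^2}{2v}+\frac{(1-|\xi|)_+^2}{2(1-v)}\ \ge\ \frac12\max(1,\xi^2).
\]
If $|x(t)|>d$ and (\ref{good}) holds, then (\ref{up}) forces the optimal path to have a deep site, with $w_*\ge(1-5\eta)\,yQ(v_*,\xi_*)$.

The expected number of sites satisfying this inequality is $O(z^{1-2\mu})$, and for large $z$ they are all deep. The expected number of those with $\Delta>\eta y$ is $O(z^{-1-2\mu}/\eta)$, by independence and Markov's inequality. We may therefore assume (\ref{close}). It follows that
\[
\limsup_{z\to\infty}\,\sup_{t\ge1}\,z^{2\mu-1}\Pp(|z_t|>z)\le(1-5\eta)^{-\mu}\int_0^1\!dv\int d\xi\;Q^{-\mu}\,
\mathbf 1\big\{(1-\eta)(1-|\xi|)_+^2\le\eta(\xi^2/v+4)\big\}.
\]
As $\eta\to0$, dominated convergence shows that the right side tends to
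\[
\int_0^1dv\int_{|\xi|\ge1}d\xi\,\Big(\frac{2v}{\xi^2}\Big)^\mu=B .
\]

\emph{Lower bound.} Fix $\delta\in(0,1)$, take $\eta=\delta^3/20$, and consider the regions
\[
\mathcal D=\Big\{|\xi|>1+\delta,\ \frac{\xi^2}{v}\le\frac1\delta,\ \frac wy>\frac{\xi^2}{2v}+\delta\Big\}
\ \subset\
\mathcal U=\Big\{\frac wy\ge(1-\eta)\frac{\xi^2}{2v}+\frac\delta2\Big\},
\]
with $0<v<1$. The intensity of $\mathcal D$ is asymptotic to $B_\delta z^{1-2\mu}$, where $B_\delta\to B$ as $\delta\to0$. The intensity of $\mathcal U$ is $O(z^{1-2\mu})$.

Hence, with probability $(B_\delta+o(1))z^{1-2\mu}$, the following all hold: $\mathcal D$ contains a site $\sigma$, this site has $\Delta\le\eta y$, it is the only site in $\mathcal U$, and $R\le\eta y$.

On this event $L_t\ge gt+(\delta-\eta)y$ by (\ref{down}). By (\ref{up}), the deepest site of the optimal path lies in $\mathcal U$, so it is $\sigma$. Then (\ref{close}) gives $|x(t)/d-\xi_*|<\delta$, and therefore $|x(t)|>d$. Letting $\delta\to0$ completes the proof of Theorem \ref{main}. \qed

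\section{Conclusion}

For $2<\mu<7/2$, very low energies and very distant end points are each produced by one site. This is why the one-particle exponents used in \cite{GBLR} are exact, and why the prefactors $A$ and $B$ do not depend on the bulk of the disorder. Very high energies require a two-dimensional array of unfavourable boxes. Their exponent $2/(1-\theta)$ takes the Tracy--Widom value only at $\theta=1/3$. A convolution of Fr\'echet and Tracy--Widom laws, or a mixture with a Tracy--Widom component, cannot therefore be the limit law.

Three questions are left open here. We have not proved (F) for $7/2\le\mu<5$, where the variance estimate of Appendix \ref{appA} is no longer dominated by the largest scale. We have not shown that the limit law is unique. Finally, on the lattice the tilt symmetry would have to be replaced by control of the curvature of the limit shape.

\appendix

\section{Derivation of Lemma \ref{shallow}}\label{appA}

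\emph{Adding sites.} Let $\rho$ be a finite measure with bounded support, and let $T^\rho_t$ be the gain when $\rho$ replaces $\nu$. Define
\[
\Lambda_\rho(\lambda)=\sup_{t>0}\frac1{\lambda t}\log\E e^{\lambda T^\rho_t}.
\]
By superadditivity, this is also the limit as $t\to\infty$. It is nondecreasing in $\lambda$ and in $\rho$, and $\Lambda_0=0$. We claim that, for a second such measure $\rho'$,
\begin{equation}\label{add}
\Lambda_{\rho+\rho'}(\lambda)\le\Lambda_\rho(\lambda)+\frac1\lambda\Big(\frac{\pi M}{\sqrt{2\lambda}}\Big)^{2/3},\qquad M=\int e^{\lambda w}\rho'(dw).
\end{equation}

To see this, bound $e^{\lambda T}$ by a sum over the time-ordered chains of $\rho'$-sites that a path may visit. The links between these sites occupy disjoint time intervals, so they are independent. Apply Mecke's formula and (\ref{sts}), and carry out the Gaussian integrals over the positions. With $H(s)=\sqrt{2\pi s/\lambda}$, we obtain
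\[
H(t)\,e^{-\lambda\Lambda_\rho(\lambda)t}\,\E e^{\lambda T_t^{\rho+\rho'}}\le\sum_{k\ge0}M^kH^{*(k+1)}(t).
\]
The Laplace transform of $H$ at $\kappa$ is $\pi(2\lambda)^{-1/2}\kappa^{-3/2}$. The right side thus has a finite Laplace transform when $\kappa^{3/2}>\pi M/\sqrt{2\lambda}$, which proves (\ref{add}). The case $\rho=0$ also shows that, for bounded depths, the sum over chains is finite and optimal paths exist.

\medskip
\emph{Counting sites on the optimal path.} Class $0$ consists of the depths in $(0,1]$, and class $j\ge1$ of those in $(2^{j-1},2^j]$. Put
\[
\varepsilon_j=2^{j(1-1/\theta)},\qquad \Sigma=\sum_{i\ge0}2^{-i(2-1/\theta)},\qquad c_0=\frac1{2\Sigma},\qquad\lambda_j=c_02^{-j}.
\]
The sequence $\varepsilon_j$ is summable because $\theta<1$, and $\Sigma$ is finite because $\theta>1/2$. For the model $T^n$, write
\[
f_n(t)=\E T^n_t,\qquad g_n=\sup_tf_n(t)/t,\qquad G_n=\Lambda(\lambda_n)\ge g_n .
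\]

Class $j$ has mass at most $C2^{-j\mu}$. By (\ref{add}), adding it raises $\Lambda(\lambda_j)$ by at most $C\varepsilon_j$. The same is true if its depths are all increased by $2^j$. In particular $G_{n+1}\le G_n+C\varepsilon_{n+1}$. Since $g=\sup_n g_n$ by monotone convergence, we get
\begin{equation}\label{gG}
g\le G_n+C\varepsilon_n<\infty .
\end{equation}

Fix $j\le n$, and let $\widetilde T$ be $T^n_t$ with the depths of class $j$ increased by $2^j$. Adding the classes $j,j+1,\dots,n$ in turn shows that
\[
\E e^{\lambda\widetilde T}\le e^{\lambda t(G_j+C\varepsilon_j)}\qquad(0<\lambda\le\lambda_n).
\]
If an optimal path for $T^n_t$ has $N_j$ sites of class $j$, then $\widetilde T\ge T^n_t+2^jN_j$. Let $\E_\lambda$ be the expectation tilted by $e^{\lambda T^n_t}$. Jensen's inequality, together with $\E e^{\lambda T_t^n}\ge e^{\lambda f_n(t)}$, gives
\[
2^j\,\E_\lambda N_j\le t(G_j+C\varepsilon_j)-f_n(t).
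\]

\medskip
\emph{Concentration.} Let $\Psi(\lambda)=\lambda^{-1}\log\E e^{\lambda T^n_t}$. Deleting a site lowers $T_t^n$ by at most $w$ if the site is on the optimal path, and otherwise changes nothing. Wu's inequality therefore gives
\[
\Psi'(\lambda)\le\frac12\sum_{j\le n}4^j\,\E_\lambda N_j .
\]
Integrating from $0$ to $\lambda_n$,
\begin{equation}\label{herbst}
\Psi(\lambda_n)-f_n(t)\le\frac{c_0}2\sum_{j\le n}2^{j-n}\big[t(G_j+C\varepsilon_j)-f_n(t)\big].
\end{equation}

Divide by $t$, let $t\to\infty$, and use $g_n\ge g_j$. The finite numbers $e_n=(G_n-g_n)/\varepsilon_n$ then satisfy $e_n\le\frac14(\max_{j\le n}e_j+C)$, so they are bounded. With (\ref{gG}), this yields
\begin{equation}\label{rate}
|G_n-g|\le C\varepsilon_n .
\end{equation}
For $n=n(t)$ we have $t\varepsilon_n\le Cm$, and the first bound of the lemma follows.

\medskip
\emph{The mean.} Let $a(t)=gt-f_{n(t)}(t)\ge0$, with the convention $n(t)=0$ for $t<1$. Take $t\ge1$, $n=n(t)$ and $\lambda=\lambda_n$. By (\ref{herbst}), (\ref{rate}) and $c_0\le1/2$,
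\[
\Psi(\lambda)\le f_n(t)+\tfrac12a(t)+Cm .
\]

Put $r=t/400$, $u=t-2r$ and $W=\sqrt{tm}$, so that $\lambda W^2/u\asymp1$. Cut a path of length $Nu$ into $N$ slabs, and sum over the cells that it occupies at the cuts. By (\ref{cell}), applied to the truncated model,
\[
\E e^{\lambda T^n_{Nu}}\le\big(C\,\E e^{\lambda T^\square}\big)^N .
\]
Letting $N\to\infty$ and using (\ref{rate}), (\ref{step}) and Jensen's inequality,
\[
gu-Cm\le\lambda^{-1}\log\E e^{\lambda T^\square}\le\Psi(\lambda)-2f_n(r)+100\,m .
\]
Since $f_n(r)\ge f_{n(r)}(r)$, these inequalities combine into
\[
a(t)\le4\,a(t/400)+Ct^\theta .
\]
Now $4\cdot400^{-\theta}\le1/5$, and $a(t)\le gt$ for $t\le1$. Iteration gives $a(t)\le Ct^\theta$ for all $t>0$.

Finally, for $s\le t$ and $n=n(t)$,
\[
\E(gs-T^n_s)_+\le a(s)+\E(T_s^n-gs)_+\le Ct^\theta ,
\]
where the last term is controlled by the first bound of the lemma. \qed

\section{Derivation of Lemma \ref{one}}\label{appB}

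Let $\delta=\eta/2$ and $\lambda=c_0/m$. We bound separately the contribution of the sites with $w\le m$, and that of all the deep sites except the deepest.

\medskip
\emph{The free end.} We first show that, for $s\le t$,
\begin{equation}\label{free}
\E\sup_y\exp\Big(\lambda\Big[T^n(0,0;s,y)-gs+(1-\delta)\frac{y^2}{2s}\Big]\Big)\le C_\delta .
\end{equation}
Use cells of width $W=\sqrt{s/\lambda}$. Join the best end point in $J_0$ to $(2s,0)$. By Jensen's inequality and Lemma \ref{shallow},
\[
\E\sup_{y\in J_0}e^{\lambda T^n(0,0;s,y)}\le e^{1/8-\lambda f_n(s)}\,\E e^{\lambda T^n_{2s}}\le Ce^{\lambda gs}.
\]
For $y=iW+y'\in J_i$, a shear writes $T^n(0,0;s,y)$ as a copy of $T^n(0,0;s,y')$ minus $(y^2-y'^2)/2s$. The cell $J_i$ therefore contributes at most $C\exp(-\delta(|i|-\frac12)_+^2/2)$ to (\ref{free}). This is summable in $i$.

\medskip
\emph{Sites with $w\le m$.} Consider a time-ordered chain of $k\ge0$ deep sites, and an end point $(t,y)$. Let $U$ be the elastic energy of the polygon from the origin through the chain. Let $\overline U\ge U$ be the elastic energy when the last segment, to $(t,y)$, is included. Define
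\[
R_1=\sup\Big[\sum_{\text{links}}T^n-gt+(1-\delta)\overline U\Big],
\]
where the supremum is over all chains and all $y$, and the sum is over the $k+1$ links.

Bound $e^{\lambda R_1}$ by a sum over chains and apply Mecke's formula. Use (\ref{free}) for the last link. By Lemma \ref{shallow}, each other link, of duration $s$ and displacement $x$, contributes at most $Ce^{-\lambda\delta x^2/2s}$. The integral of this over $x$ is at most $C_\delta\sqrt{tm}$. Since $t^{3/2}m^{1/2-\mu}\le C$,
\[
\E e^{\lambda R_1}\le C_\delta\sum_{k\ge0}\frac{(C_\delta\,m^{-\mu}\,t\sqrt{tm})^k}{k!}\le C'_\delta .
\]

\medskip
\emph{The other deep sites.} Label the sites of a chain so that $w_1\ge w_2\ge\dots\ge w_k$, breaking ties by time. Define
\[
R_2=\sup_{\text{chains}}\Big[\sum_{j\ge2}w_j-\delta U\Big]\ge0 .
\]
Insert the sites into the polygon in this order. The $j$th insertion increases the elastic energy by $\xi_j^2/2$, where $\xi_j$ is a linear form in the positions, for fixed times and depths. Thus $U=\sum_j\xi_j^2/2$.

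On the other hand, $U=\sum(\Delta x)^2/2\Delta\tau$, summed over consecutive links. So the map from the variables $\Delta x/\sqrt{\Delta\tau}$ to the $\xi_j$ is an isometry. The volume element of the positions is therefore at most $t^{k/2}\prod_jd\xi_j$.

Suppose that $R_2>y=st^\theta$. Take a chain of value greater than $y$ that is minimal for inclusion. Then $k\ge2$ and $w_1\ge w_2>y/k$. For $j\ge2$, deleting the sites $j,\dots,k$ lowers the value, so
\[
\sum_{i\ge j}\big(w_i-\delta\xi_i^2/2\big)>0 .
\]
This gives $\xi_j^2\le2kw_j/\delta$. The same bound holds for $j=1$, because the value of the chain is positive.

We count such chains with Mecke's formula. The times contribute $t^k/k!$, and the positions contribute at most $t^{k/2}\prod_j\sqrt{8kw_j/\delta}$. For the depths, use $\int_{w>v}\sqrt w\,\nu(dw)\le Cv^{1/2-\mu}$ for $v\ge1$. All the depths exceed $m$, and two of them exceed $y/k$. Hence
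\[
\Pp(R_2>st^\theta)\le\sum_{k\ge2}\frac{(C\sqrt{k/\delta})^k}{k!}\,k^2\Big(\frac ks\Big)^{2\mu-1}\le C_\delta\,s^{1-2\mu}.
\]

\medskip
\emph{Conclusion.} Put $R=(R_1)_++R_2$. Splitting a path at its deep sites gives
\[
\A(\gamma)\le gt+R+w_*-(1-2\delta)\overline U .
\]
By convexity, $\overline U$ is at least the bracket in (\ref{up}). This proves the lemma.

Inequality (\ref{up}) also leaves only finitely many candidates for the deepest site of a nearly optimal path. The optimization thus reduces to one with bounded depths, and an optimal path exists. \qed

\section{Derivation of Lemmas \ref{conf} and \ref{strip}}\label{appC}

Throughout this appendix, $2<\mu<5$ and (F) holds.

\medskip
\emph{Lemma \ref{conf}.} Expand $\dot\gamma$ in the orthonormal Haar basis of $L^2[0,t]$. Level $i\ge0$ has $2^i$ functions with disjoint supports. Their primitives also have disjoint supports, and are bounded by $\sqrt{2^{-i}t}$. We treat the constant function as an extra element of level $0$.

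Fix $\beta\in(1/p,1)$ and let $y_i=2^{\beta i}y$. For each basis function $e$ of level $i$, apply (\ref{sts}) with $\dot\phi=\pm\sqrt{y_i}\,e$. By (F), except with probability
\[
C\sum_{i\ge0}2^i(t^\theta/y_i)^p\le C(t^\theta/y)^p,
\]
every path and every $e$ satisfy
\[
\A(\gamma)+\sqrt{y_i}\,\Big|\int\dot\gamma\,e\Big|\le gt+\tfrac32y_i .
\]
If $\A(\gamma)\ge gt-y$, the coefficients of level $i$ are then at most $3\sqrt{y_i}$ in absolute value. Therefore
\[
\sup|\gamma|\le C\sum_{i\ge0}\sqrt{2^{-i}t\,y_i}\le C_0\sqrt{ty}.
\]
\qed

\medskip
\emph{Lemma \ref{strip}.} Let $\kappa(t)=\|Y_t\|_\psi/t^\theta$. This is finite because $Y_t\le gt$.

Apply Lemma \ref{conf} with $y=(K/C_0)^2\ell^\theta$, and apply Markov's inequality to $(g\ell-T_\ell)_+$. For large $K$ and all $\ell\ge1$, we get $\Pp(S_\ell\ne T_\ell)\le CK^{-2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{meanY}
\E Y_\ell\le C\ell^\theta\big(1+\kappa(\ell)/K\big),
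\end{equation}
where $C$ does not depend on $K$.

Fix a large integer $k$. For $t\ge k$, put $\ell=t/k$, $h=K\ell^\zeta$ and $q=\lfloor k^\zeta/4\rfloor$. For $0\le j<q$, consider the polygon made of one link from $(0,0)$ to $(\ell,3jh)$, then $k-2$ horizontal links, and then one link back to $(t,0)$.

The corridors of half-width $h$ around these polygons lie in the strip $|x|\le Kt^\zeta$. Their horizontal parts are disjoint. Optimizing in each link and averaging over $j$ gives
\[
Y_t\le C_{k,K}\,t^\theta+\frac1q\sum_{i,j}Y_{i,j},
\]
where the $Y_{i,j}$ are copies of $Y_\ell$. Those attached to horizontal links are independent.

After centring, the first and last slabs contribute at most $C\kappa(\ell)\ell^\theta$ to the norm. The remaining slabs contribute at most $C\sqrt{k/q}\,\kappa(\ell)\ell^\theta$. Using (\ref{meanY}) for the means, we obtain
\[
\kappa(t)\le C_{k,K}+C\Big(\frac{k^{1-\theta}}{K}+k^{(1-\zeta)/2-\theta}\Big)\kappa(t/k).
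\]
Since $\theta>1/3$, we have $(1-\zeta)/2=(1-\theta)/4<\theta$. Choose $k$, and then $K$, so that the coefficient of $\kappa(t/k)$ is at most $1/2$. As $\kappa$ is bounded on $[1,k]$, it is bounded on $[1,\infty)$. \qed

\end{document}
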